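\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[margin=2.4cm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Cinf}{\mathbb C_\infty}
\newcommand{\pC}{\widetilde\pi}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Xcal}{\mathcal X}
\newcommand{\Ia}{\mathfrak a}
\newcommand{\Ib}{\mathfrak b}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\prodext}{\mathop{\boxtimes}}
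\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gal}{Gal}

\title[Pellarin $L$-values and fractional powers of the exponential]
{Multivariate Pellarin $L$-values and fractional powers of the exponential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Hu, Yau, and Yu on the correction
polynomials in the generating identity for multicharacter Pellarin
$L$-values, including the formula for their coefficients and the constancy
criterion $s<2q$. The generating differential of a rank-one Drinfeld module
has an asymptotic expansion in $q$-power roots of the exponential variable
$X$. The corrections are obtained by multiplying these expansions and keeping
the integral powers of $X$, and one application of Liouville's theorem
verifies this. The genus, the degree of the infinite place, and the class of
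the period lattice are arbitrary. We also deduce the rationality of the
multicharacter values and their trace formula over the Hilbert class field.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Relation to earlier work}

Perkins \cite{Perkins14} expressed the generating series of Pellarin's
$L$-values \cite{Pellarin12} through Anderson generating functions when the
number $s$ of characters is at most $2(q-1)$. For general $s$, Pellarin and
Perkins \cite[Theorem 2]{PP16} found an identity involving undetermined
polynomials in the Carlitz exponential, and asked whether these are constant
\cite[Question 3]{PP16}. Hu, Yau, and Yu \cite{HYY3} computed the polynomials
for every rank-one Drinfeld module over every curve, and so answered the
question. Theorems~\ref{thm:A}--\ref{thm:C} below are theirs, with their
lettering; we have included their coefficient formula in
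Theorem~\ref{thm:C}, the main theorem. Our contribution is a simpler proof.

The analytic method comes from \cite[Sections 2--4]{PP16}, where the Anderson
generating function is bounded by the $q$th root of the exponential and this
bound is combined with Liouville's theorem. Pellarin's tame series
\cite{Pellarin25} give a finer description of growth at infinity in the
Carlitz case. We continue the bound of \cite{PP16} to an expansion in all
$q$-power roots, modelled on Abhyankar's solution of the Artin--Schreier
equation by a series with fractional exponents \cite{Abhyankar56}. Sums of
inverse Frobenius twists resembling \eqref{eq:formula} also occur in the
weight-one identities conjectured by Pellarin and proved for large $q$ by Le
and Ngo Dac \cite{LeNgoDac21}.

The one-variable generating differential on a curve is taken from
\cite{HYY1,HYY2}. In passing from Theorem~\ref{thm:C} to
Theorems~\ref{thm:A} and~\ref{thm:B}, we use two ideas of \cite{HYY2,HYY3}:
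computing residue pairings on torsion points, and splitting the ideal series
into classes. No result of \cite{HYY3} is assumed.

\subsection{The motivating question}

The coefficient of $X^d$ in a correction polynomial is a sum over the
solutions of $\sum_iq^{-n_i}=q(d+1)$. In \cite{HYY3} this equation appears at
the end of the argument. The corrections are constructed by interpolation on
finite subspaces of the lattice, a trace computation, and a passage to the
limit. A Frobenius--Hasse identity gives a recursion for their coefficients,
whose solution is a sum over chains of subsets, and a bijection matches the
chains with the solutions of the equation. Can the equation be seen directly?

It says that the monomial $\prod_iX^{q^{-n_i-1}}$ equals $X^{d+1}$. Thus the
formula asserts that $X$ times the correction is the part with integral
exponents of
\[
 \prodext_{i}\ \sum_{n\geqslant0}\mathfrak B_i^{[n]}X^{q^{-n-1}},
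\]
with $\mathfrak B^{[n]}$ as in \eqref{eq:B} below. Up to sign, each factor is
the asymptotic expansion of the generating differential. We therefore define
the corrections by this rule and check the generating identity by comparing
poles and growth. All the cancellation needed for the growth estimate comes
from one observation: if $r\in\mathbb Z[1/q]$ and $r\geqslant1$, the part of
$(X-x)^r$ with integral exponents is divisible by $X-x$. None of the
intermediate constructions listed above is needed.

\subsection{Multicharacter values and their traces}

Let $\Xcal/\Fq$ be a smooth projective geometrically connected curve with
function field $K$. Let $\infty$ be a closed point of degree $N$, with
residue field $\mathbb F_\infty$, and let $A$ be the ring of functions
regular away from $\infty$. We regard $K$ and $\mathbb F_\infty$ as subfields
of the completed algebraic closure $\Cinf$ of $K_\infty$. Fix $s\geqslant1$
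and put $\Sigma_s:=\{1,\ldots,s\}$. A subscript $i$ denotes pullback from the
$i$-th factor of $\Xcal^s_{\Cinf}$, and $\chi_i(a)$ is the function defined
by $a\in A$ on that factor.

Let $\varphi:A\to\Cinf\{\tau\}$ be a rank-one Drinfeld module of generic
characteristic. Write $e$ for its exponential, $\Lambda$ for its period
lattice, and $\Hcal=\Hcal_\varphi$ for its generating differential, recalled
in Section~\ref{sec:prelim}. With $\boxtimes$ denoting the external product,
put
\[
 \mathscr C^s_\varphi(w):=\sum_{0\ne\lambda\in\Lambda}
   \frac{\prodext_{i=1}^s\Hcal_i(\lambda)}{w-\lambda},
 \qquad
 C^s_{\varphi,n}:=\sum_{0\ne\lambda\in\Lambda}
   \frac{\prodext_{i=1}^s\Hcal_i(\lambda)}{\lambda^n}\quad(n\geqslant1).
\]

\begin{theoremletter}\label{thm:A}
For $|w|<\min_{0\ne\lambda\in\Lambda}|\lambda|$ one has
$\mathscr C^s_\varphi(w)=-\sum_{n\geqslant1}C^s_{\varphi,n}w^{n-1}$, and
$C^s_{\varphi,n}=0$ if $n\not\equiv s\pmod{q-1}$. If $\varphi$ is defined
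over a field $H$ with $K\subset H\subset\Cinf$, then each $C^s_{\varphi,n}$
is a rational external differential over $H$.
\end{theoremletter}

Next let $\psi$ be a sign-normalized Hayes module with lattice $\pC A$, and
let $H_A\subset H_A^+\subset\Cinf$ be the ordinary and sign Hilbert class
fields. For a nonzero ideal $\Ia\subset A$, let
$\psi_\Ia:\psi\to\Ia*\psi$ be the monic ideal isogeny and $d_\Ia$ its
$\tau^0$-coefficient. Put $u_\Ia:=\psi_\Ia(\omega_\psi)/\omega_\psi$, where
$\omega_\psi$ is a nonzero special function, and
\[
 L^s(A;n):=\sum_{0\ne a\in A}\frac{\prod_i\chi_i(a)}{a^n},\qquad
 \mathbb L^s_\psi(n):=\sum_{0\ne\Ia\subset A}\frac{\prod_iu_{\Ia,i}}{d_\Ia^{\,n}},
 \qquad
 \mathscr W:=\prodext_{i=1}^s\Hcal_{\psi,i}(\pC).
\]

\begin{theoremletter}\label{thm:B}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item One has $C^s_{\psi,n}=\pC^{-n}\mathscr W L^s(A;n)$ for all
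$n\geqslant1$. Hence, for small $z$,
\[
 \mathscr C^s_\psi(\pC z)=-\frac{\mathscr W}{\pC}
 \sum_{\substack{n\geqslant1\\ n\equiv s\ (q-1)}}L^s(A;n)z^{n-1}.
\]
\item Put $(\mathcal PB)(w):=(q^N-1)^{-1}
\sum_{\varepsilon\in\mathbb F_\infty^\times}\varepsilon^{1-s}B(\varepsilon w)$.
The Taylor coefficients of $\mathcal P\mathscr C^s_\psi$ are rational over
$H_A$. Taking the trace coefficientwise, one has, for small $z$,
\[
 \Tr_{H_A/K}\bigl(\mathcal P\mathscr C^s_\psi\bigr)(\pC z)
 =\frac{\mathscr W}{\pC}
 \sum_{\substack{n\geqslant1\\ n\equiv s\ (q^N-1)}}\mathbb L^s_\psi(n)z^{n-1}.
\]
This series is continued meromorphically by
$\sum_\Ia(\mathcal P\mathscr C^s_{\Ia*\psi})(\pC z)$, where $\Ia$ runs over
integral representatives of the ideal classes.
\end{enumerate}
\end{theoremletter}

\subsection{The correction polynomials}

Let $f$ and $\Delta$ be the shtuka function and the normalized shtuka
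differential of $\varphi$, and let $(j)$ denote the $j$-th Frobenius twist of
coefficients. Define rational differentials on $\Xcal_{\Cinf}$ by
\begin{equation}\label{eq:B}
 \mathfrak B^{[0]}:=\Delta,\qquad
 \mathfrak B^{[n+1]}:=\bigl(f\mathfrak B^{[n]}\bigr)^{(-1)}.
\end{equation}
For nonempty $S\subseteq\Sigma_s$ and $d\geqslant0$, put
$\mathbb E_{S,d}:=\{(n_i)\in\mathbb Z_{\geqslant0}^S:
\sum_{i\in S}q^{-n_i}=q(d+1)\}$.

\begin{theoremletter}\label{thm:C}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item For each nonempty $S\subseteq\Sigma_s$, exactly one polynomial
$\mathfrak G_S(X)$ satisfies
\[
 \mathfrak G_S(e(w))=\sum_{\lambda\in\Lambda}
   \frac{\prodext_{i\in S}\Hcal_i(\lambda-w)}{w-\lambda}
 \qquad(w\notin\Lambda).
\]
Its coefficients are rational external differentials; it is the finite sum
\begin{equation}\label{eq:formula}
 \mathfrak G_S(X)=\sum_{d\geqslant0}X^d
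   \sum_{(n_i)\in\mathbb E_{S,d}}\ \prodext_{i\in S}\mathfrak B_i^{[n_i]}.
\end{equation}
\item Put $\mathfrak G_\varnothing(X):=X^{-1}$. As meromorphic functions,
\[
 \mathscr C^s_\varphi(w)=\sum_{S\subseteq\Sigma_s}
   \mathfrak G_S(e(w))\boxtimes\prodext_{i\notin S}\Hcal_i(w).
\]
\item For nonempty $S$ and $d\geqslant0$, the coefficient of $X^d$ in
$\mathfrak G_S$ is nonzero exactly when
$|S|\in q(d+1)+(q-1)\mathbb Z_{\geqslant0}$. Thus $\mathfrak G_S$ is
nonconstant exactly when
$|S|\in q\mathbb Z_{\geqslant2}+(q-1)\mathbb Z_{\geqslant0}$, and all the
$\mathfrak G_S$ with $S\ne\varnothing$ are constant exactly when $s<2q$.
\end{enumerate}
\end{theoremletter}

\subsection{Organization of the paper}

Section~\ref{sec:prelim} states the one-variable facts that we use.
Section~\ref{sec:corrections} proves Theorem~\ref{thm:C}(i)--(ii), and
Section~\ref{sec:support} proves part~(iii). Section~\ref{sec:traces} deduces
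Theorems~\ref{thm:A} and~\ref{thm:B}. Section~\ref{sec:examples} illustrates
the argument for the Carlitz module.

\section{Preliminaries on generating differentials}\label{sec:prelim}

\subsection{Shtuka data and the Frobenius equation}

The exponential is $e(w)=w\prod_{0\ne\lambda\in\Lambda}(1-w/\lambda)$, and
$e'=1$. The shtuka function has divisor
\begin{equation}\label{eq:divf}
 (f)=V^{(1)}-V+\Xi-P,
\end{equation}
where $V$ is a divisor on $\Xcal_{\Cinf}$, the point $P$ lies above $\infty$,
and the characteristic point $\Xi$ does not \cite[Section 2.2]{HYY1}. The
rational differential $\Delta$ is normalized by
$\Res_\Xi(\Delta^{(1)}/f)=1$, so it is nonzero.

Let $\Omega_A$ be the module of differentials of $A$ over $\Fq$. The
generating differential \cite[Definition 4.19]{HYY1} is an entire
$\Fq$-linear function $\Hcal:\Cinf\to\Cinf\widehat\otimes_{\Fq}\Omega_A$,
which is $A$-linear on $\Lambda$ and satisfies
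\begin{equation}\label{eq:frob}
 \Hcal(w)^{(1)}=f\,\Hcal(w)-\Delta^{(1)}e(w)\qquad(w\in\Cinf).
\end{equation}
See \cite[Section 1.3(ii) and Section 6]{HYY1}, with the identity isogeny, or
\cite[Proposition 4.8]{HYY2} for the same equation on Taylor coefficients.
For the Carlitz module it is the classical difference equation of the
Anderson generating function.

\begin{remark}
The starting point of \cite{HYY3} consists of the one-variable identities
$\Hcal(w)/e(w)=\sum_\lambda\Hcal(\lambda)/(w-\lambda)$,
$\Hcal(\lambda)^{(1)}=f\Hcal(\lambda)$, and $\Hcal'(0)=\Delta^{(1)}/f$.
Equation \eqref{eq:frob} is no stronger an assumption. Replacing $w$ by $w+v$
in the first identity and comparing coefficients of $v^{q-1}$ gives
\[
 \frac{\Hcal(w)-\Hcal'(0)e(w)}{e(w)^q}
 =\sum_\lambda\frac{\Hcal(\lambda)}{(w-\lambda)^q}
 =\frac1f\left(\frac{\Hcal(w)}{e(w)}\right)^{(1)}.
\]
\end{remark}

\subsection{Scalar notation}

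The Gauss norm on $\Cinf\otimes_{\Fq}A^{\otimes s}$ is the largest absolute
value of a coefficient in an $\Fq$-basis of $A^{\otimes s}$. It is
multiplicative, since $\overline{\mathbb F}_q\otimes A^{\otimes s}$ is a
domain. Let $F$ be the completion of the fraction field $\Cinf(\Xcal^s)$.
Twisting extends to an automorphism of $F$, with $\norm{y^{(1)}}=\norm y^q$.

\begin{notation}
Choose a differential $\nu$ of $K$ with $\Omega_A\subseteq A\nu$. Division by
$\nu$ on each factor turns differentials into elements of $F$, commutes with
twisting, and turns external products into ordinary products. An external
differential is \emph{rational over $H$} if the resulting element lies in
$H(\Xcal^s)$. Put
\[
 h_i(w):=\Hcal_i(w)/\nu_i,\qquad
 b_{i,n}:=\mathfrak B_i^{[n]}/\nu_i,\qquad
 \rho(w):=\max\{1,|e(w)|\}.
\]
The constants implied by $\ll$ are independent of $w\in\Cinf$.
\end{notation}

\section{Canonical corrections by asymptotic expansion}\label{sec:corrections}

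\subsection{Growth and partial fractions}

The following form of Liouville's theorem is standard; compare
\cite[Section 2]{PP16}.

\begin{lemma}\label{lem:liouville}
Let $\Phi:\Cinf\to F$ be entire, with $\norm{\Phi(w)}\ll\rho(w)^\kappa$ for
some $0\leqslant\kappa<1$. Then
\[
 \frac{\Phi(w)}{e(w)}=\sum_{\lambda\in\Lambda}\frac{\Phi(\lambda)}{w-\lambda}
 \qquad(w\notin\Lambda).
\]
\end{lemma}

\begin{proof}
The values $\Phi(\lambda)$ are bounded, so the series defines a meromorphic
function. Since $e'=1$, the two sides have the same principal parts, and
their difference $\Psi(w)=\sum_ja_jw^j$ is entire. Take $R\geqslant1$ in
$|\Cinf^\times|\setminus|\Lambda|$. On the circle $|w|=R$ we have
$|w-\lambda|=\max\{R,|\lambda|\}$ for all $\lambda$, and hence
$|e(w)|\geqslant R$. Cauchy's inequality gives
\[
 \norm{a_j}R^j\leqslant\sup_{|w|=R}\norm{\Psi(w)}\ll R^{\kappa-1}.
\]
Letting $R\to\infty$ shows that $\Psi=0$.
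\end{proof}

\subsection{Expansion in roots of the exponential}

\begin{notation}
Put $M:=2s$ and work in the polynomial ring $F[X^{1/q^M}]$. Its elements can
be evaluated at any $x\in\Cinf$, because $q$-power roots in $\Cinf$ exist and
are unique. Define
\[
 Y_i(X):=\sum_{n=0}^{M-1}b_{i,n}X^{q^{-n-1}}.
\]
For $B\in F[X^{1/q^M}]$, let $[B]\in F[X]$ be the sum of the terms of $B$
whose exponents are integers. The map $B\mapsto[B]$ is $F[X]$-linear.
\end{notation}

\begin{lemma}\label{lem:expansion}
One has $\norm{h_i(w)+Y_i(e(w))}\ll\rho(w)^{q^{-M-1}}$. In particular, $h_i$
is bounded on $\Lambda$.
\end{lemma}

\begin{proof}
Write $h=h_i(w)$ and $x=e(w)$. By \eqref{eq:frob},
$\norm h^q\leqslant\max\{\norm{f_i}\norm h,\norm{b_{i,0}}^q|x|\}$, so
$\norm h\ll\rho(w)^{1/q}$. Put $Ty:=(f_iy)^{(-1)}$ for $y\in F$. The inverse
twist of \eqref{eq:frob} reads $Th-h=b_{i,0}x^{1/q}$. Applying $T^n$ and
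using \eqref{eq:B}, we get
\[
 T^{n+1}h-T^nh=b_{i,n}x^{q^{-n-1}}.
\]
Summing over $0\leqslant n<M$ gives $h+Y_i(x)=T^Mh$, and the norm of $T^Mh$
is a constant times $\norm h^{q^{-M}}$.
\end{proof}

\begin{lemma}\label{lem:digits}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item A sum of at most $m$ numbers of the form $q^j$, $j\in\mathbb Z$, has
fractional part at most $1-q^{-m}$.
\item Every $(n_i)\in\mathbb E_{S,d}$ satisfies $n_i<|S|$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{(i).} Carrying does not increase the number of terms, so the sum has at
most $m$ nonzero digits in base $q$. Its fractional part is therefore at most
$\sum_{j=1}^m(q-1)q^{-j}=1-q^{-m}$.

\emph{(ii).} Apply (i) to $\sum_{j\ne i}q^{-n_j}$, whose fractional part is
$1-q^{-n_i}$.
\end{proof}

\subsection{The generating identity}

For every $S\subseteq\Sigma_s$, define
\begin{equation}\label{eq:defG}
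 G_S(X):=X^{-1}\Bigl[\,\prod_{i\in S}Y_i(X)\Bigr].
\end{equation}
Then $G_\varnothing=X^{-1}$. For nonempty $S$, multiplying out gives the
polynomial
\begin{equation}\label{eq:scalar-formula}
 G_S(X)=\sum_{d\geqslant0}X^d\sum_{(n_i)\in\mathbb E_{S,d}}\ \prod_{i\in S}b_{i,n_i};
\end{equation}
by Lemma~\ref{lem:digits}(ii), the restriction $n_i<M$ excludes no tuple.

\begin{proposition}\label{prop:main}
For all $S\subseteq\Sigma_s$, all $y_i\in F$, and all $w\notin\Lambda$,
\begin{equation}\label{eq:master}
 \sum_{\lambda\in\Lambda}\frac{\prod_{i\in S}(y_i+h_i(\lambda))}{w-\lambda}
 =\sum_{J\subseteq S}G_J(e(w))\prod_{i\in S\setminus J}(y_i+h_i(w)).
\end{equation}
\end{proposition}

\begin{proof}
Fix the $y_i$. By \eqref{eq:defG}, the right side is $\Phi(w)/e(w)$, where
\[
 \Phi(w):=\Bigl[\,\prod_{i\in S}\bigl(y_i+h_i(w)+Y_i(X)\bigr)\Bigr]\Big|_{X=e(w)}.
\]
This is a polynomial in $e(w)$ and the $h_i(w)$, hence entire. Since
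$Y_i(0)=0$, we have $\Phi(\lambda)=\prod_{i\in S}(y_i+h_i(\lambda))$ for
$\lambda\in\Lambda$. It remains to check the growth condition of
Lemma~\ref{lem:liouville}.

Put $x:=e(w)$ and $E_i:=y_i+h_i(w)+Y_i(x)$. Lemma~\ref{lem:expansion} gives
$\norm{E_i}\ll\rho(w)^{q^{-M-1}}$. Taking $q$-power roots is additive, so the
$i$-th factor in the definition of $\Phi$ equals
\[
 E_i+Y_i(X)-Y_i(x)=E_i+\sum_{n=0}^{M-1}b_{i,n}(X-x)^{q^{-n-1}}.
\]
Multiplying out expresses $\Phi(w)$ as a finite sum of terms
\[
 c\,\bigl[(X-x)^r\bigr]\big|_{X=x}\ \prod_{i\in I}E_i,
\]
where $c\in F$, $I\subseteq S$, and $r$ do not depend on $w$, and $r$ is a
sum of at most $s$ powers of $q$.

If $r\geqslant1$, then $[(X-x)^r]=(X-x)[(X-x)^{r-1}]$ vanishes at $X=x$.
If $r<1$, then $[(X-x)^r]$ is just the constant term, of absolute value
$|x|^r$, and $r\leqslant1-q^{-s}$ by Lemma~\ref{lem:digits}(i). Consequently
\[
 \norm{\Phi(w)}\ll\rho(w)^\kappa,\qquad
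 \kappa:=1-q^{-s}+sq^{-2s-1}<1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}\textup{(i)--(ii)}]
Put $\mathfrak G_S:=G_S\prodext_{i\in S}\nu_i$. For nonempty $S$, this is the
polynomial \eqref{eq:formula}, by \eqref{eq:scalar-formula}.

\emph{(i).} Given $w\notin\Lambda$, take $y_i=-h_i(w)$ in \eqref{eq:master}.
On the left, $y_i+h_i(\lambda)=h_i(\lambda-w)$. On the right, only the term
$J=S$ remains. The polynomial is unique because $e$ takes infinitely many
values.

\emph{(ii).} Take $S=\Sigma_s$ and $y_i=0$ in \eqref{eq:master}, and note
that $h_i(0)=0$.
\end{proof}

\section{Supports and the constancy criterion}\label{sec:support}

\begin{lemma}\label{lem:independent}
The differentials $\mathfrak B^{[n]}$, $n\geqslant0$, are linearly
independent over $\Cinf$.
\end{lemma}

\begin{proof}
For a nonzero rational function or differential $\eta$, let $v(\eta)$ be the
sum of its orders at the points above $\infty$. Twisting permutes these
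points, so it preserves $v$, and \eqref{eq:divf} gives $v(f)=-1$. Hence
$v(\mathfrak B^{[n]})=v(\Delta)-n$. Suppose that some $\mathfrak B^{[k]}$ lies
in the span $W$ of its predecessors. Then $W$ is stable under the semilinear
map $\eta\mapsto(f\eta)^{(-1)}$, so it contains every $\mathfrak B^{[n]}$.
This is impossible, since pole orders are bounded on a finite-dimensional
space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}\textup{(iii)}]
The tensor product over $\Cinf$ of the function fields of the factors embeds
in the function field of their product. By Lemma~\ref{lem:independent}, the
external products in \eqref{eq:formula} are therefore linearly independent,
and $X^d$ occurs exactly when $\mathbb E_{S,d}\ne\varnothing$.

Each $q^{-n_i}$ is at most $1$ and is congruent to $1$ modulo $q-1$ in
$\mathbb Z[1/q]$. Thus $\mathbb E_{S,d}\ne\varnothing$ forces
$|S|=q(d+1)+(q-1)k$ with an integer $k\geqslant0$. Conversely, write $q(d+1)$
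as a sum of ones, and $k$ times split a term into $q$ equal parts. This gives
a solution with $q(d+1)+(q-1)k$ terms.

Taking the union over $d\geqslant1$ gives the set
$q\mathbb Z_{\geqslant2}+(q-1)\mathbb Z_{\geqslant0}$, whose least element is
$2q$.
\end{proof}

\begin{remark}
For $m=|S|$, the least possible $k$ is $q\lceil m/q\rceil-m$. Hence
$\mathfrak G_S$ has degree $m-1-(q-1)\lceil m/q\rceil$ when this number is
nonnegative, and is zero otherwise.
\end{remark}

\section{Multicharacter values and class-field traces}\label{sec:traces}

\subsection{The residue pairing}

For $\alpha\in K$ and $\eta\in\Omega_A$, put
$\langle\alpha,\eta\rangle:=\Tr_{\mathbb F_\infty/\Fq}\Res_\infty(\alpha\eta)$,
and extend this $\Cinf$-linearly and continuously in $\eta$. We need one
further one-variable fact \cite[Section 3.1]{HYY2}:
\begin{equation}\label{eq:pairing}
 \langle\alpha,\Hcal(\lambda)\rangle=e(\alpha\lambda)
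 \qquad(\alpha\in K,\ \lambda\in\Lambda).
\end{equation}
Taking the product over the factors, each $\alpha\in K^s$ defines a linear
form on $\mathbb M:=\Cinf\widehat\otimes_{\Fq}\Omega_A^{\otimes s}$, the
tensor power being over $\Fq$.

These forms separate the points of $\mathbb M$. Indeed, for
$0\ne\eta\in\Omega_A$ the residue $\Res_\infty(\alpha\eta)$ takes every value
in $\mathbb F_\infty$. So the forms separate the points of $\Omega_A$, and
hence those of $\overline{\mathbb F}_q\otimes\Omega_A^{\otimes s}$. A nonzero
element of $\mathbb M$, scaled to have norm one, has nonzero reduction in the
latter space.

\subsection{Rationality and field covariance}

\begin{proposition}\label{prop:descent}
Theorem~\ref{thm:A} holds. Moreover, for $H$ as in that theorem and every
$K$-embedding $\sigma:H\hookrightarrow\Cinf$, one has
$\sigma(C^s_{\varphi,n})=C^s_{\varphi^\sigma,n}$.
\end{proposition}

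\begin{proof}
The numerators in $\mathscr C^s_\varphi$ are bounded, so we may expand each
$(w-\lambda)^{-1}$ geometrically and interchange the sums. This gives the
Taylor series. Replacing $\lambda$ by $\zeta\lambda$, for
$\zeta\in\Fq^\times$, gives $C^s_{\varphi,n}=\zeta^{s-n}C^s_{\varphi,n}$ and
hence the vanishing. By \eqref{eq:frob} and induction, the Taylor
coefficients of $\Hcal$ are rational over $\Cinf$. By
Theorem~\ref{thm:C}(ii), so are the $C^s_{\varphi,n}$.

To descend to $H$, let $\alpha=(c_1/b,\ldots,c_s/b)$ with $b,c_i\in A$, and
let $\Theta(Z)\in H[Z]$ be the remainder of $\prod_i\varphi_{c_i}(Z)$ modulo
$\varphi_b(Z)$. Since $e(w)=\varphi_b(e(w/b))$ and
$\deg\Theta<\deg\varphi_b(Z)$, Lemma~\ref{lem:liouville} applies to
$\Theta(e(w/b))$. The value of this function at $\lambda\in\Lambda$ is
$\prod_ie(c_i\lambda/b)$. By \eqref{eq:pairing}, for small $w$,
\[
 \frac{\Theta(e(w/b))}{e(w)}
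 =-\sum_{n\geqslant1}\langle\alpha,C^s_{\varphi,n}\rangle w^{n-1}.
\]
The equations $e(aw)=\varphi_a(e(w))$ determine the coefficients of $e$
recursively. Thus $e$, like $\Theta$, has coefficients in $H$, and $\sigma$
carries both to their counterparts for $\varphi^\sigma$. It follows that
\begin{equation}\label{eq:coordinates}
 \langle\alpha,C^s_{\varphi,n}\rangle\in H,\qquad
 \sigma\langle\alpha,C^s_{\varphi,n}\rangle
 =\langle\alpha,C^s_{\varphi^\sigma,n}\rangle\qquad(\alpha\in K^s).
\end{equation}

By rationality over $\Cinf$, we have $DC^s_{\varphi,n}=\eta$ for some
$\eta\in\Cinf\otimes\Omega_A^{\otimes s}$ and some nonzero finite sum
$D=\sum_j\gamma_j\prod_i\chi_i(a_{ji})$ with $\gamma_j\in\Cinf$ and
$a_{ji}\in A$. Pairing with $\alpha$ gives
\[
 \sum_j\gamma_j\bigl\langle(a_{ji}\alpha_i)_i,C^s_{\varphi,n}\bigr\rangle
 =\langle\alpha,\eta\rangle.
\]
Choose an $H$-linear map $\ell:\Cinf\to H$ which, acting on coefficients,
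does not annihilate $D$. Apply $\sigma\ell$ to the last equation. By
\eqref{eq:coordinates}, the elements $\sigma\ell(D)\,C^s_{\varphi^\sigma,n}$
and $\sigma\ell(\eta)$ of $\mathbb M$ have the same pairing with every
$\alpha$. Therefore
$C^s_{\varphi^\sigma,n}=\sigma\bigl(\ell(\eta)/\ell(D)\bigr)$. Taking
$\sigma$ to be the inclusion proves rationality over $H$, and general
$\sigma$ then gives covariance.
\end{proof}

\subsection{The trace over the Hilbert class field}

We use the following facts from Hayes theory \cite{Hayes92},
\cite[Chapter 7]{Goss96}. The module $\psi$ is defined over $H_A^+$, and
$\psi_a$ is monic when $a$ has sign one. The Artin symbols $\sigma_\Ia$
exhaust $\Gal(H_A^+/K)$ and induce
$\operatorname{Cl}(A)\simeq\Gal(H_A/K)$. Finally,
\[
 \Ia*\psi=\psi^{\sigma_\Ia},\qquad
 \Lambda_{\Ia*\psi}=d_\Ia\pC\,\Ia^{-1}.
\]
The special function satisfies $\omega_\psi^{(1)}=f\omega_\psi$, with $f$ the
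shtuka function of $\psi$ \cite[Section 2.1]{HYY2}.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
\emph{(i).} Substitute $\lambda=\pC a$, use
$\Hcal_{\psi,i}(\pC a)=\chi_i(a)\Hcal_{\psi,i}(\pC)$, and apply
Theorem~\ref{thm:A}.

\emph{(ii).} If $\mu:\varphi\to\varphi'$ is an isogeny with
$\tau^0$-coefficient $\mu_0$, and $\tau$ acts by twisting, then
\begin{equation}\label{eq:isogeny}
 \Hcal_{\varphi'}(\mu_0\lambda)=\mu(\Hcal_\varphi(\lambda))
 \qquad(\lambda\in\Lambda),
\end{equation}
because both sides pair with each $\alpha\in K$ to give
$\mu(e(\alpha\lambda))$. Write
$t(\varphi,\lambda):=\lambda^{-n}\prodext_i\Hcal_{\varphi,i}(\lambda)$ for
the summand of $C^s_{\varphi,n}$. Since $\Hcal_\psi(\pC)$ and $\omega_\psi$
both satisfy $y^{(1)}=fy$, we have
$\psi_\Ib(\Hcal_\psi(\pC))=u_\Ib\Hcal_\psi(\pC)$ for every nonzero ideal
$\Ib$. Thus \eqref{eq:isogeny} gives
\begin{equation}\label{eq:ideal-term}
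 t(\Ib*\psi,d_\Ib\pC)=\pC^{-n}\mathscr W\,
 \frac{\prod_iu_{\Ib,i}}{d_\Ib^{\,n}},
\end{equation}
and $\mathscr W\ne0$ by \eqref{eq:pairing}.

Fix $\Ia$, take $0\ne c\in\Ia^{-1}$, and put $\Ib:=c\Ia$. The scalar
$\varepsilon:=d_\Ib/(cd_\Ia)$ maps $\Lambda_{\Ia*\psi}$ onto
$\Lambda_{\Ib*\psi}$, so $\Ib*\psi=\varepsilon(\Ia*\psi)\varepsilon^{-1}$.
Comparing leading coefficients gives $\varepsilon^{q^{\deg a}-1}=1$ for every
$a\in A$ of sign one. All large multiples of $N$ occur as such degrees, so
$\varepsilon\in\mathbb F_\infty^\times$. By \eqref{eq:isogeny},
\begin{equation}\label{eq:rescale}
 t(\Ib*\psi,\varepsilon\lambda)=\varepsilon^{s-n}\,t(\Ia*\psi,\lambda)
 \qquad(0\ne\lambda\in\Lambda_{\Ia*\psi}).
\end{equation}
For $\lambda=cd_\Ia\pC$, the left side is \eqref{eq:ideal-term}. As $c$
varies, this $\lambda$ runs once over the nonzero periods of $\Ia*\psi$,
while $\Ib$ runs $q-1$ times over the integral ideals in the class of $\Ia$.
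Hence $\mathbb L^s_\psi(n)$ converges for every $n\geqslant1$. When
$n\equiv s\pmod{q^N-1}$, the factor $\varepsilon^{s-n}$ in
\eqref{eq:rescale} is one, and Proposition~\ref{prop:descent} yields
\[
 \sigma_\Ia(C^s_{\psi,n})=C^s_{\Ia*\psi,n}
 =-\pC^{-n}\mathscr W\sum_{[\Ib]=[\Ia]}\frac{\prod_iu_{\Ib,i}}{d_\Ib^{\,n}}.
\]
The right side depends only on the class of $\Ia$, so $C^s_{\psi,n}$ is
rational over $H_A$. Summing over the classes gives
\[
 \Tr_{H_A/K}(C^s_{\psi,n})=\sum_{[\Ia]}C^s_{\Ia*\psi,n}
 =-\pC^{-n}\mathscr W\,\mathbb L^s_\psi(n).
\]
The operator $\mathcal P$ keeps exactly the powers $w^{n-1}$ with
$n\equiv s\pmod{q^N-1}$. Multiplying by $-(\pC z)^{n-1}$ and summing over
these $n$ proves both the trace identity and the continuation.
\end{proof}

\section{Examples}\label{sec:examples}

For the Carlitz module over $\Fq[\theta]$, take $f=t-\theta$ and
$\Delta=\nu=dt$. Then
\[
 Y_i(X)=X^{1/q}+(t_i-\theta^{1/q})X^{1/q^2}
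 +(t_i-\theta^{1/q})(t_i-\theta^{1/q^2})X^{1/q^3}+\cdots.
\]

\begin{example}
Let $q=s=2$. The only term of $Y_1Y_2$ with integral exponent is $X$, so
$G_{\{1,2\}}=1$, while $G_{\{1\}}=G_{\{2\}}=0$. For $y_1=y_2=0$, the function
$\Phi$ in Proposition~\ref{prop:main} is $h_1h_2+e$. Both summands grow like
$\rho$. But $\norm{h_i+e^{1/2}}\ll\rho^{1/4}$, so their leading terms cancel
and $\norm\Phi\ll\rho^{3/4}$.
\end{example}

\begin{example}
Let $|S|=2q$. The leading term of $\prod_{i\in S}Y_i$ is $(X^{1/q})^{2q}=X^2$,
so $G_S$ is monic of degree one. With fewer than $2q$ factors, every exponent
is less than $2$. This accounts for the threshold in
Theorem~\ref{thm:C}(iii).
\end{example}

\end{document}
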